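# Optimal Error Bounds for Leave-One-Out Diagonal, Row-Norm and Error Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the diagonal and the row norms of a matrix that is accessible only through matrix-vector products (matvecs). Leave-one-out estimators such as XDiag and XNysDiag use each test vector both to build a low-rank approximation and to probe its residual. Finding a priori error bounds for them, and a variance bound for the related leave-one-out error estimate, was posed as an open problem by Epperly. We prove such bounds for every matrix and for random sign test vectors. The diagonal bounds hold entry by entry. For a positive semi-definite matrix $A$, a single pass with $k$ matvecs estimates each diagonal entry with root mean squared error $O(k^{-3/2}\operatorname{tr}A)$. All entries attain this accuracy simultaneously up to logarithmic factors that do not involve the dimension. Matching lower bounds show that no adaptive algorithm has better rates for the diagonal or the row norms.

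## 1 Introduction

Diagonals of implicitly defined matrices appear as posterior variances in Bayesian inference, as centrality scores in network analysis, and as preconditioners in optimization. Squared row norms, which include leverage scores, play a similar role for factored matrices. In these applications the matrix is typically available only through matvecs, and reading off the $n$ desired numbers one at a time is too expensive.

Leave-one-out estimators are an effective remedy. They remove one test vector, form a low-rank approximation from the others, probe the residual with the removed vector, and average over all choices. The averaged terms are dependent, since each vector enters every term. Section 20.1 of Epperly's thesis [7] lists the following open problems:

1. Prove a priori bounds, in mean square or with high probability, for the leave-one-out diagonal and row-norm estimators.
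2. Bound the variance of the leave-one-out error estimate for the randomized SVD.

In this article, we solve both problems and show that the resulting rates for the first are optimal.

### Related Work

The basic Monte Carlo diagonal estimator is due to Bekas, Kokiopoulou and Saad [3], and it is analyzed in [5, 10]. Its error decays as $k^{-1/2}$. Diag++ [2] and the row-norm estimator of [16] reduce the variance by low-rank deflation. Both probe the residual with fresh vectors, so their analyses rest on independence. A lower bound for diagonal estimation with Frobenius-norm error is given in [1].

Epperly, Tropp and Webber [9] introduced exchangeable leave-one-out trace estimators and bounded their variance for Gaussian vectors. They also proposed XDiag, without an error bound. XNysDiag and the row-norm estimators are developed in [7]. The leave-one-out error estimate comes from [8], where it is shown to be unbiased for the error with one vector fewer. It is extended to the generalized Nyström method in [11]. To our knowledge, the two problems above have remained open.

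Our starting point is the analysis of FlexTrace by Madhavan, Alexanderian and Saibaba [12]. They estimate traces of operator monotone functions by combining exchangeability with the Loewner ordering of Nyström approximations. The ordering compares a matrix that depends on a test vector with one that does not, and the vector then acts as an independent probe. That work does not consider diagonals, row norms or error estimates.

### Our Approach and Contributions

We apply the comparison of [12] to blocks of test vectors and to single coordinates. For errors summed over all entries, the argument of [9] needs little change. Individual entries are harder, because we must show that the residual cannot concentrate on one coordinate. Our contributions are:

- a delocalization theorem for the Nyström residual, valid for every spectrum;
- entrywise mean-squared-error bounds for XDiag and XNysDiag, and a dimension-free high-probability bound for XNysDiag;
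- bounds for the row-norm estimators and the leave-one-out error estimate; and
- lower bounds for all adaptive algorithms, for every profile of singular values.

Section 2 fixes notation and defines the estimators. Section 3 states the results, Section 4 proves them, and Section 5 concludes. The supporting results on the Nyström residual are in Appendix A.

## 2 Background

### 2.1 Key Assumptions and Notation

**Matrices.** Let $B\ne0$ be a real matrix with $n$ columns, and let $A=B^\top B$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. When the input is a symmetric positive semi-definite (SPSD) matrix $A$, we take $B=A^{1/2}$. The Loewner order is written $\preceq$.

**Test vectors.** The columns $\omega_1,\dots,\omega_k$ of $\Omega$ are independent and uniform on $\{\pm1\}^n$. The matrix $\Omega_{-I}$ omits the columns indexed by $I$. We abbreviate $-\{1,2\}$ to $-12$.

**Norms and constants.** We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_{L^p}$ for moments. The symbols $C,c$ denote positive absolute constants that may change between occurrences. We assume that $k$ exceeds an absolute constant.

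**Error scale.** Lemma A.3 fixes an absolute constant $c_0\in(0,1)$. For $p\ge2$, set
$$
r=\lfloor c_0k\rfloor,\qquad \tau=\sum_{l>r}\lambda_l,\qquad \mu_p=\frac{\tau}{k}+e^{-c_0k/p}\operatorname{tr}A .
$$
Unless stated otherwise, $\mu=\mu_2$. We write $\mu(A)$ when the matrix needs to be specified. The operator monotone function $x/(x+\mu)$ defines the ridge leverage scores
$$
\ell_j=[A(A+\mu I)^{-1}]_{jj}\le 1,\qquad \sum_j\ell_j\le r+\tau/\mu\le 2k .
$$

### 2.2 Randomized Nyström approximation

Let $P_{-I}$ be the orthogonal projector onto the range of $B\Omega_{-I}$. Then $P_{-I}B$ is the randomized SVD approximation of $B$, and $\widehat A_{-I}=B^\top P_{-I}B$ is the Nyström approximation of $A$. Their common residual is
$$
R_{-I}=A-\widehat A_{-I}=B^\top(I-P_{-I})B .
$$
We write $P$ and $R_{\rm full}$ when no column is omitted.

### 2.3 Exchangeable estimators

Let $\odot$ denote the entrywise product. For square $B$ and SPSD $A$, the diagonal estimators are
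$$
\widehat d^{\,\rm X}=\frac1k\sum_{i=1}^k\Big[\operatorname{diag}(P_{-i}B)+\omega_i\odot(I-P_{-i})B\omega_i\Big]\qquad\text{(XDiag)},
$$
$$
\widehat d^{\,\rm XN}=\frac1k\sum_{i=1}^k\Big[\operatorname{diag}(\widehat A_{-i})+\omega_i\odot R_{-i}\omega_i\Big]\qquad\text{(XNysDiag)}.
$$
XDiag uses $2k$ matvecs with $B$ and $B^\top$. XNysDiag uses $k$ matvecs with $A$ in a single pass.

For row norms, let $b_j=B^\top e_j$, and let $Q_{-I}$ project onto the range of $H\Omega_{-I}$. Here $H=B^\top B$ ($3k$ matvecs), or $H=B$ if $B$ is symmetric ($2k$ matvecs). The estimate of $\|b_j\|^2$ is
$$
\widehat n_j=\frac1k\sum_{i=1}^k\Big[\|Q_{-i}b_j\|^2+\langle (I-Q_{-i})b_j,\omega_i\rangle^2\Big].
$$
Finally, the error $T=\|B-PB\|_F^2=\operatorname{tr}R_{\rm full}$ of the randomized SVD is estimated by
$$
\widehat T=\frac1k\sum_{i=1}^k\|(I-P_{-i})B\omega_i\|^2=\frac1k\sum_{i=1}^k\omega_i^\top R_{-i}\omega_i .
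$$

The following inequality underlies the analyses in [9, 12].

**Proposition 2.1.** *Let the symmetric matrices $X_{-I}$ be computed from $\Omega_{-I}$ by a rule that ignores the order of the columns. Then*
$$
\mathbb E\Big[\frac1k\sum_i\big(\omega_i^\top X_{-i}\omega_i-\operatorname{tr}X_{-i}\big)\Big]^2\le\frac2k\,\mathbb E\|X_{-1}\|_F^2+2\,\mathbb E\|X_{-1}-X_{-12}\|_F^2 .
$$

*Proof.* See Section 4.

## 3 Accuracy of leave-one-out estimators

### 3.1 Overview of approach

The variance of an exchangeable average has two parts. One is the variance that independent probes would give. The other is the covariance between two terms, which measures the cost of reusing the vectors.

For the $j$th diagonal entry, we compute this covariance by changing only the $j$th signs of two test vectors. It turns out to be controlled by $R_{jj}\|R\|/\operatorname{tr}R$, where $R=R_{-12}$. Although $\|R\|$ is of order $\mu$, the residual may have very low rank, so a bound on its norm does not suffice. We also need to know that one coordinate carries only about a $1/k$ share of the trace. This is the content of our first result.

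**Theorem 3.1.** *Let $R=R_{-12}$, and let $\mu>0$ be any number with $\mu\ge\tau/k$. For every $j$ and $p\ge1$,*
$$
D_j:=\frac{k\,R_{jj}}{\operatorname{tr}R+\mu}\qquad\text{satisfies}\qquad\|D_j\|_{L^p}\le Cp .
$$

*Proof.* See Appendix A.3.

### 3.2 Key Theoretical Results

#### 3.2.1 Analysis of the diagonal estimators

**Theorem 3.2.** *Both diagonal estimators are unbiased.*

*(a) For every square $B$ and every $j$, with $\mu=\mu(B^\top B)$,*
$$
\mathbb E(\widehat d^{\,\rm X}_j-B_{jj})^2\le\frac{C\mu}{k},\qquad \mathbb E\|\widehat d^{\,\rm X}-\operatorname{diag}B\|^2\le C\mu .
$$
*(b) For every SPSD $A$ and every $j$, with $\mu=\mu(A)$,*
$$
\mathbb E(\widehat d^{\,\rm XN}_j-A_{jj})^2\le\frac{C\mu^2\ell_j}{k},\qquad \mathbb E\|\widehat d^{\,\rm XN}-\operatorname{diag}A\|^2\le C\mu^2 .
$$

*Proof.* See Section 4.1.

An exponentially small term in $\mu$ is unavoidable with sign vectors. For the rank-one matrix $B=(e_1+e_2)(e_1+e_2)^\top$, the sketch $B\Omega$ vanishes with probability $2^{-k}$.

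The next theorem controls all entries at once, with no dependence on $n$.

**Theorem 3.3.** *Let $A$ be SPSD, $0<\delta<1$, and $p=2+\log(k/\delta)$. With probability at least $1-\delta$,*
$$
\max_j|\widehat d^{\,\rm XN}_j-A_{jj}|\le C\,p^{7/2}\,\frac{\mu_p}{\sqrt k}.
$$

*Proof.* See Section 4.2.

#### 3.2.2 Analysis of the row-norm and error estimators

The two results of this subsection also hold for standard Gaussian test vectors, with the same proofs.

**Theorem 3.4.** *The row-norm estimators are unbiased, and*
$$
\sum_j\mathbb E(\widehat n_j-\|b_j\|^2)^2\le
\begin{cases}
C\,\mu\big((B^\top B)^2\big),&H=B^\top B,\\[2pt]
C\,\mu(B^2)^2,&H=B=B^\top .
\end{cases}
$$

*Proof.* See Section 4.3.

**Theorem 3.5.** *Let $\mu=\mu(B^\top B)$ and $\tau_k=\sum_{l\ge k}\lambda_l$. Then*
$$
\mathbb E(\widehat T-T)^2\le C\mu^2,\qquad \operatorname{Var}\widehat T\le C\mu^2\min\Big\{k,\frac{k\mu}{\tau_k}\Big\}.
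$$

*Proof.* See Section 4.3.

The first bound compares $\widehat T$ with the error of the approximation that was actually computed. For example, suppose $\lambda_l=l^{-\alpha}$ with $\alpha>1$ and $n\ge2k$. Then $\tau_k$ and $k\mu$ are comparable, and both bounds give relative accuracy $O(1/k)$.

#### 3.2.3 Lower bounds

**Theorem 3.6.** *Let $n\ge2k$. Consider any randomized algorithm that makes at most $k$ adaptively chosen matvecs with its input or its transpose.*

*(a) Let $\sigma_1\ge\dots\ge\sigma_n\ge0$. There is an SPSD input whose $l$th eigenvalue is at most $\sigma_l$ for every $l$, and on which the mean squared Euclidean error is at least*
$$
\frac ck\sum_{l>2k}\sigma_l^2\quad\text{for the diagonal},\qquad \frac ck\sum_{l>2k}\sigma_l^4\quad\text{for the squared row norms}.
$$
*(b) Among SPSD inputs of norm at most $1$ supported on a $2k\times2k$ block, there is one on which some diagonal entry has mean squared error at least $c/k$. There is also one on which the largest entrywise error exceeds $c/\sqrt k$ with probability at least $9/10$.*

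*Proof.* See Section 4.4.

Part (a) matches Theorem 3.2(a) and the first case of Theorem 3.4 for every profile of singular values. The match is up to a constant factor in the budget and the error, and the exponentially small term in $\mu$.

#### 3.2.4 Asymptotic behavior of the bounds

Table 1 lists the worst-case rates when $n$ is at least a constant multiple of $k$. The upper bounds use $\mu(A)\le C\operatorname{tr}(A)/k$. For row norms they also use $\sum_{l>r}\lambda_l^2\le(\operatorname{tr}A)^2/r$. The lower bounds follow from Theorem 3.6 by taking flat profiles and rescaling.

| Target and normalization | Error measure | Plain Monte Carlo | Leave-one-out (optimal) |
|---|---|---|---|
| Diagonal, $\Vert B\Vert_F=1$ | Euclidean | $k^{-1/2}$ | $k^{-1/2}$ |
| Diagonal, $\Vert B\Vert_F=1$ | worst entry | $k^{-1/2}$ | $k^{-1}$ |
| Diagonal, SPSD, $\operatorname{tr}A=1$ | Euclidean | $k^{-1/2}$ | $k^{-1}$ |
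| Diagonal, SPSD, $\operatorname{tr}A=1$ | worst entry | $k^{-1/2}$ | $k^{-3/2}$ |
| Squared row norms, $\Vert B\Vert_F=1$ | Euclidean | $k^{-1/2}$ | $k^{-1}$ |

*Table 1: Worst-case root mean squared errors.*

In particular, for large $n$, estimating each diagonal entry of an SPSD matrix to root mean squared error $\varepsilon\operatorname{tr}A$ takes $\Theta(\varepsilon^{-2/3})$ matvecs. By Theorem 3.3, $O\big(\varepsilon^{-2/3}\log^{7/3}(2/(\varepsilon\delta))\big)$ matvecs achieve this accuracy in all entries with probability $1-\delta$. A two-stage method with fresh probes attains the same mean-square rates by standard arguments. Our upper bounds show that reusing every vector does not degrade them.

## 4 Proofs of theoretical results

For a residual $R$, we write $K=1+\|R\|/\mu$. Lemmas A.1 and A.3 give
$$
\|R\|\le K\mu,\qquad \operatorname{tr}R\le kK\mu,\qquad R_{jj}\le2K\mu\ell_j,\qquad\|K\|_{L^{2p}}\le C, \tag{4.1}
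$$
whenever $\mu=\mu_p$ and at most $k/2$ columns are omitted.

*Proof of Proposition 2.1.* Let $f_i$ be the $i$th summand. For $i=1,2$, define $g_i$ in the same way with $X_{-12}$ in place of $X_{-i}$. By exchangeability, the left side equals $k^{-1}\mathbb Ef_1^2+(1-k^{-1})\mathbb Ef_1f_2$.

Averaging over $\omega_1$ or $\omega_2$ shows that $\mathbb Ef_1g_2=\mathbb Eg_1f_2=\mathbb Eg_1g_2=0$. Hence
$$
\mathbb Ef_1f_2=\mathbb E(f_1-g_1)(f_2-g_2)\le\mathbb E(f_1-g_1)^2 .
$$
Now apply Lemma A.2(a) to $f_1$ and $f_1-g_1$, conditionally on $\Omega_{-1}$. ∎

### 4.1 Mean squared error of the diagonal estimators

Fix $j$. Let $s_i$ be the $j$th entry of $\omega_i$, and put $\omega_i^0=\omega_i-s_ie_j$. Since $s_i^2=1$, the error of either estimator in entry $j$ is
$$
\mathcal E_j=\frac1k\sum_is_i\varphi_i,\qquad\varphi_i=x^\top(I-P_{-i})B\omega_i^0 . \tag{4.2}
$$
Here $x=e_j$ for XDiag and $x=Be_j$ for XNysDiag. The variable $\varphi_i$ does not depend on $s_i$, so $\mathbb E\,\mathcal E_j=0$.

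**Lemma 4.1.** *Let $R=R_{-12}$ and $\tilde x=(I-P_{-12})x$. Put $\kappa_j=R_{jj}\|R\|/\operatorname{tr}R$, with $\kappa_j=0$ if $R=0$. Then*
$$
\mathbb E\,\mathcal E_j^2\le\frac1k\,\mathbb E\|B^\top(I-P_{-1})x\|^2+68\,\mathbb E\big[\|\tilde x\|^2\kappa_j\big].
$$

*Proof.* Write $\varphi_1=\alpha_1+s_2\psi_1$ and $\varphi_2=\alpha_2+s_1\psi_2$, where $\alpha_i$ and $\psi_i$ depend on neither $s_1$ nor $s_2$. Averaging over these two signs gives $\mathbb E[s_1s_2\varphi_1\varphi_2]=\mathbb E[\psi_1\psi_2]$. By exchangeability,
$$
\mathbb E\,\mathcal E_j^2=\frac1k\,\mathbb E\varphi_1^2+\Big(1-\frac1k\Big)\mathbb E[\psi_1\psi_2].
$$
Averaging over $\omega_1$ bounds $\mathbb E\varphi_1^2$ by $\mathbb E\|B^\top(I-P_{-1})x\|^2$.

For the covariance, condition on $\Omega_{-12}$. Set $G=(I-P_{-12})B$, $g=Ge_j$ and $y_i=G\omega_i^0$. Then $R=G^\top G$ and $\|g\|^2=R_{jj}$. Let $\Pi(y)$ be the projector onto the span of $y$. Since $P_{-1}=P_{-12}+\Pi(y_2+s_2g)$,
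$$
\psi_1=-\tilde x^\top\Theta_2y_1,\qquad\psi_2=-\tilde x^\top\Theta_1y_2,\qquad\Theta_i=\tfrac12\big[\Pi(y_i+g)-\Pi(y_i-g)\big].
$$

We claim that
$$
\|\Theta_i\|\,\|y_i\|\le\|g\| . \tag{4.3}
$$
The vectors $y_i\pm g$ are at distance $2\|g\|$, and one of them has norm at least $\|y_i\|$. If both are nonzero, then $2\|\Theta_i\|$ is the sine of the angle between them, and this sine times $\|y_i\|$ is at most $2\|g\|$. If one is zero, then $\|y_i\|=\|g\|$. This proves (4.3).

Applying (4.3) to both factors gives the pointwise bound
$$
|\psi_1\psi_2|\le\|\tilde x\|^2\,\|\Theta_2\|\|y_2\|\,\|\Theta_1\|\|y_1\|\le\|\tilde x\|^2R_{jj}. \tag{4.4}
$$
Let $\rho=\|R\|$ and $t=\operatorname{tr}R$. If $t\le2\rho$, then (4.4) is at most $2\|\tilde x\|^2\kappa_j$, and we are done.

Suppose $t>2\rho$. Then $\|y_i\|^2$ has mean $t-R_{jj}\ge t/2$ and variance at most $2\rho t$. By Chebyshev's inequality, the event $\min_i\|y_i\|^2<t/4$ has probability at most $64\rho/t$. By (4.4), it contributes at most $64\|\tilde x\|^2\kappa_j$.

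On the complementary event, use $|\psi_1\psi_2|\le(\psi_1^2+\psi_2^2)/2$. Averaging over $\omega_1$ and applying (4.3),
$$
\mathbb E\big[\psi_1^2\,\mathbf 1\{\|y_2\|^2\ge t/4\}\big]\le\rho\|\tilde x\|^2\cdot\frac{4R_{jj}}{t}=4\|\tilde x\|^2\kappa_j .
$$
The same bound holds for $\psi_2$. ∎

*Proof of Theorem 3.2.* Since $\|R\|\le\operatorname{tr}R$, the definition of $D_j$ gives
$$
\kappa_j\le\frac{D_j}{k}\cdot\frac{(\operatorname{tr}R+\mu)\|R\|}{\operatorname{tr}R}\le\frac{D_jK\mu}{k}. \tag{4.5}
$$

For XDiag, we have $\|\tilde x\|\le1$ and $\|B^\top(I-P_{-1})e_j\|^2\le\|R_{-1}\|$. Lemma 4.1, (4.1), (4.5) and Theorem 3.1 give $\mathbb E\,\mathcal E_j^2\le C\mu/k$. Summing Lemma 4.1 over $j$ and using $\sum_j\kappa_j=\|R\|$ gives
$$
\sum_j\mathbb E\,\mathcal E_j^2\le\frac1k\,\mathbb E\operatorname{tr}R_{-1}+68\,\mathbb E\|R_{-12}\|\le C\mu .
$$

For XNysDiag, we have $B^\top(I-P_{-1})x=R_{-1}e_j$. Any residual satisfies
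$$
\|Re_j\|^2\le\|R\|R_{jj}\le2K^2\mu^2\ell_j . \tag{4.6}
$$
Moreover $\|\tilde x\|^2=R_{jj}\le2K\mu\ell_j$. Lemma 4.1 and (4.5) therefore give
$$
\mathbb E\,\mathcal E_j^2\le\frac{C\mu^2\ell_j}{k}\big(1+\mathbb E[K^2D_j]\big)\le\frac{C\mu^2\ell_j}{k},
$$
by the Cauchy–Schwarz inequality. The Euclidean bound follows from $\sum_j\ell_j\le2k$. ∎

### 4.2 The high-probability bound

We use the moment inequality of Bousquet, Klochkov and Zhivotovskiy [4], in the $L^p$ form of [19]. We include its short proof.

**Lemma 4.2.** *Let $p\ge2$, and let $f_1,\dots,f_k$ be functions of $\Omega$ with $\mathbb E[f_i\mid\Omega_{-i}]=0$ and $\|f_i\|_{L^p}\le a$. Suppose that for each $l\ne i$, the variable $f_i$ is within $L^p$ distance $\beta$ of a function of $\Omega_{-l}$. Then*
$$
\Big\|\sum_if_i\Big\|_{L^p}\le\sqrt{pk}\,a+4pk\lceil\log_2k\rceil\beta .
$$

*Proof.* Martingale differences satisfy $\|\sum_td_t\|_{L^p}^2\le p\sum_t\|d_t\|_{L^p}^2$; see [13]. Also, averaging $f_i$ over one column $\omega_l$ with $l\ne i$ changes it by at most $2\beta$ in $L^p$.

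For $0\le h\le L=\lceil\log_2k\rceil$, partition $\{1,\dots,k\}$ into nested dyadic intervals of length at most $2^h$. Let $f_i^h$ be the average of $f_i$ over the other columns in its level-$h$ interval. Then $f_i^0=f_i$. The variables $f_i^L$ are independent and centered, so their sum has norm at most $\sqrt{pk}\,a$.

The difference $f_i^h-f_i^{h+1}$ is a sum of at most $2^h$ martingale differences. Its norm is thus at most $2\sqrt{p2^h}\,\beta$. For $i$ in one level-$h$ interval, these differences are independent and centered given the columns outside the interval. Their sum therefore has norm at most $2p2^h\beta$. There are at most $2k/2^h$ intervals at each of the levels $h<L$, and the triangle inequality completes the proof. ∎

*Proof of Theorem 3.3.* Take $\mu=\mu_p$, and define $\ell_j$, $K$ and $D_j$ with this value. We apply Lemma 4.2 to $f_i=s_i\,e_j^\top R_{-i}\omega_i^0$. By Khintchine's inequality, (4.6) and $\ell_j\le1$, we may take $a=C\sqrt p\,\ell_j^{1/p}\mu$.

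Let $R=R_{-12}$, $\omega=\omega_2$ and $\Delta=R-R_{-1}$. Replacing $R_{-1}$ by $R$ in $f_1$ gives a function of $\Omega_{-2}$. So we may take $\beta=\sqrt p\,\big\|\|\Delta e_j\|\big\|_{L^p}$.

By Lemma A.1, we have $0\preceq\Delta\preceq R$ and $\Delta_{jj}\,\omega^\top R\omega=(R\omega)_j^2$. By Lemma A.2(a,b), there are nonnegative variables $Y,Y'$ with $L^q$ norms at most $Cq$, for all $q\ge1$, such that
$$
\operatorname{tr}R\le2\,\omega^\top R\omega+2Y\|R\|,\qquad(R\omega)_j^2\le Y'\|R\|R_{jj}.
$$
Together with $\Delta_{jj}\le R_{jj}$, these give
$$
\Delta_{jj}(\operatorname{tr}R+\mu)\le2(1+Y+Y')K\mu R_{jj}.
$$
Put $V=2(1+Y+Y')D_j$. Then $\Delta_{jj}\le K\mu V/k$, and $\|V\|_{L^p}\le Cp^2$ by Theorem 3.1. Since $\|\Delta e_j\|^2\le K\mu\Delta_{jj}$, we obtain
$$
\|\Delta e_j\|^2\le K^2\mu^2\min\{2\ell_j,\ V/k\}.
$$
Use the first bound for one factor $\|\Delta e_j\|^2$ and the second for the remaining power $p-2$. The Cauchy–Schwarz inequality gives
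$$
\mathbb E\|\Delta e_j\|^p\le2\ell_j\,\mu^pk^{1-p/2}\,\mathbb E\big[K^pV^{(p-2)/2}\big]\le k\ell_j\Big(\frac{Cp\mu}{\sqrt k}\Big)^p .
$$
Lemma 4.2 now yields
$$
\|\mathcal E_j\|_{L^p}\le Cp^{5/2}(\log k)\,(k\ell_j)^{1/p}\,\frac{\mu}{\sqrt k}.
$$
Sum the $p$th powers over $j$, using $\sum_jk\ell_j\le2k^2$. Since $p\ge\log k$, it follows that $\|\max_j|\mathcal E_j|\|_{L^p}\le Cp^{7/2}\mu/\sqrt k$. Markov's inequality and $e^{-p}\le\delta$ finish the proof. ∎

### 4.3 Row norms and the error estimate

*Proof of Theorem 3.4.* The error $\widehat n_j-\|b_j\|^2$ has the form in Proposition 2.1, where $X_{-I}$ is the outer product of $(I-Q_{-I})b_j$ with itself. In particular, it has mean zero.

Write $Q_{-1}=Q_{-12}+uu^\top$, where $u$ is a unit vector or zero. Put $N=B(I-Q_{-12})$, $z_j=N^\top e_j$ and $z_j'=z_j-u\langle u,z_j\rangle$. Since $\langle z_j,z_j'\rangle=\|z_j'\|^2$,
$$
\|z_jz_j^\top-z_j'z_j'^\top\|_F^2=\|z_j\|^4-\|z_j'\|^4\le2\|z_j\|^2\langle u,z_j\rangle^2 .
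$$
Furthermore,
$$
\sum_j\|z_j'\|^4\le\sum_j(NN^\top)_{jj}^2\le\|NN^\top\|_F^2,\qquad\sum_j\|z_j\|^2\langle u,z_j\rangle^2\le\|N\|^2\|Nu\|^2\le\|N\|^4 .
$$
By Proposition 2.1, the total mean squared error is at most
$$
\frac2k\,\mathbb E\|NN^\top\|_F^2+4\,\mathbb E\|N\|^4 .
$$

Let $R=H(I-Q_{-12})H$, which is a Nyström residual of $H^2$. If $H=B^\top B$, then $N^\top N=(I-Q_{-12})H(I-Q_{-12})$. Hence $\|NN^\top\|_F^2\le\operatorname{tr}R$ and $\|N\|^4\le\|R\|$. If $H=B$ is symmetric, then $NN^\top=R$. Hence $\|NN^\top\|_F^2\le\|R\|\operatorname{tr}R$ and $\|N\|^4=\|R\|^2$. Both claims follow from (4.1). ∎

*Proof of Theorem 3.5.* Let $\overline T=k^{-1}\sum_i\operatorname{tr}R_{-i}$. The matrix $R_{-12}-R_{-1}$ has rank at most one and lies between $0$ and $R_{-12}$. So Proposition 2.1 and (4.1) give
$$
\mathbb E(\widehat T-\overline T)^2\le\frac2k\,\mathbb E\big[\|R_{-1}\|\operatorname{tr}R_{-1}\big]+2\,\mathbb E\|R_{-12}\|^2\le C\mu^2 .
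$$
Similarly, $0\le\operatorname{tr}R_{-i}-T\le\|R_{-i}\|$, so $\mathbb E(\overline T-T)^2\le C\mu^2$. This proves the first bound.

For the second, condition on $\Omega_{-1}$, and put $R=R_{-1}$, $\rho=\|R\|$ and $t=\operatorname{tr}R$. We may assume $t>0$. By Lemma A.1, $T=t-Z$, where
$$
Z=\frac{\omega_1^\top R^2\omega_1}{\omega_1^\top R\omega_1}\in[0,\rho].
$$
Let $z=\operatorname{tr}(R^2)/t\in[0,\rho]$. The variable $\omega_1^\top(R^2-zR)\omega_1$ has mean zero and variance at most $2\rho^3t$. The denominator of $Z$ is below $t/2$ with probability at most $8\rho/t$. Splitting on this event gives
$$
\mathbb E\big[(Z-z)^2\mid\Omega_{-1}\big]\le\min\{\rho^2,\ 16\rho^3/t\}.
$$
Since $\widehat A_{-1}$ has rank less than $k$, we have $t\ge\tau_k$. The Efron–Stein inequality and (4.1) yield $\operatorname{Var}T\le Ck\mu^2\min\{1,\mu/\tau_k\}$. Finally, use $\operatorname{Var}\widehat T\le2\,\mathbb E(\widehat T-T)^2+2\operatorname{Var}T$ and $\tau_k\le k\mu$. ∎

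### 4.4 Lower bounds

*Proof of Theorem 3.6.* We first treat one block of size $m=2k$. Let $\Gamma$ be an $m\times m$ symmetric Gaussian matrix with independent entries on and above the diagonal, of variance $2$ and $1$, respectively. Put
$$
F=\tfrac12I+\frac{\Gamma}{8\sqrt m},\qquad\mathcal G=\{\|\Gamma\|\le4\sqrt m\}.
$$
On $\mathcal G$ we have $0\preceq F\preceq I$, and $\mathbb P(\mathcal G^c)\le2e^{-m}$.

Fix the algorithm's internal randomness. We may assume that it makes exactly $k$ orthonormal queries. Let $\Pi$ project onto their orthogonal complement. Given the queries and answers, $\Gamma$ is distributed as $\Gamma_0+\Pi\Gamma'\Pi$, where $\Gamma_0$ is known and $\Gamma'$ is an independent copy of $\Gamma$. This is a standard consequence of rotation invariance [15]. Since $\operatorname{tr}\Pi=k$, we have $\sum_j\Pi_{jj}^2\ge k/2$.

Conditionally, $F_{jj}$ is Gaussian with variance $\Pi_{jj}^2/(32m)$. These variances sum to at least $2^{-7}$.

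Also $Fe_j=w+\xi$, where $w$ is known and $\xi$ is centered Gaussian with covariance $\succeq\Pi_{jj}\Pi/(64m)$. The linear and quadratic parts of $\|w+\xi\|^2$ are uncorrelated. Hence its variance is at least $2k\Pi_{jj}^2/(64m)^2$, and these variances sum to at least $2^{-14}$.

Thus every algorithm has mean squared Euclidean error at least $2^{-14}$ for either task. Clip its outputs to $[0,1]$, which cannot increase the error on $\mathcal G$. The squared error is then at most $Cm(1+\|F\|)^4$, so $\mathcal G^c$ contributes at most $Cme^{-m/2}$. Consequently,
$$
\mathbb E\big[\|\text{error}\|^2\,\mathbf 1_{\mathcal G}\big]\ge2^{-15}. \tag{4.7}
$$
Dividing among the $m$ entries proves the first claim of (b).

For the second claim, choose $j$ with $\Pi_{jj}\ge1/2$. Then $F_{jj}$ has conditional standard deviation at least $1/(16\sqrt k)$. Any estimate is therefore within $1/(200\sqrt k)$ of it with probability less than $0.07$. Since $\mathbb P(\mathcal G^c)$ is small, some matrix in $\mathcal G$ has the stated property.

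For (a), take independent copies $F_t$ with events $\mathcal G_t$, for $1\le t\le\lfloor n/m\rfloor$. Let the input be block diagonal with blocks $\sigma_{tm}F_t\mathbf 1_{\mathcal G_t}$, padded with zeros. It is SPSD, and its $l$th eigenvalue is at most $\sigma_l$.

Fix $t$. An algorithm with access to $F_t$ can generate the other blocks itself and simulate the given algorithm. The simulation is exact on $\mathcal G_t$. By (4.7), block $t$ contributes at least $2^{-15}\sigma_{tm}^2$ for the diagonal and $2^{-15}\sigma_{tm}^4$ for the row norms. Finally, $\sum_t\sigma_{tm}^q\ge m^{-1}\sum_{l>m}\sigma_l^q$ for $q=2,4$. Averaging over the input gives (a). ∎

## 5 Conclusions

We have proved a priori bounds for the leave-one-out diagonal, row-norm and error estimators, answering two questions from [7]. The diagonal and row-norm rates in Table 1 are optimal among all adaptive algorithms. The main new tool is Theorem 3.1, which bounds a diagonal entry of the Nyström residual through a cross-validation estimate of its trace.

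We have not optimized the constants, and the article contains no numerical experiments. The logarithmic factors in Theorem 3.3 are probably improvable. We also do not know whether the factor $\min\{k,k\mu/\tau_k\}$ in Theorem 3.5 is needed for rapidly decaying spectra.

## Appendix A: Theoretical guarantees for the Nyström residual

### A.1 Properties of the residual

**Lemma A.1.** *Let $R=R_{-I}$. For $\mu>0$ with $\mu\ge\tau/k$, put $K=1+\|R\|/\mu$.*

*(a) For every $v$, we have $v^\top Rv=\min_\gamma\|B(v-\Omega_{-I}\gamma)\|^2$.*

*(b) If $J\subset I$, then $0\preceq R_{-J}\preceq R\preceq A$, and $R-R_{-J}$ has rank at most $|I\setminus J|$.*

*(c) If $I=J\cup\{i\}$ with $i\notin J$, then $R-R_{-J}=R\omega_i\omega_i^\top R/(\omega_i^\top R\omega_i)$, with $0/0$ read as zero.*

*(d) We have $\operatorname{tr}R\le kK\mu$ and $R_{jj}\le2K\mu\ell_j$.*

*Proof.* Parts (a)–(c) are standard properties of orthogonal projectors onto nested subspaces. Since $R\preceq A$, we have $\operatorname{tr}R\le r\|R\|+\tau\le kK\mu$.

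Let $\Phi=A(A+\mu I)^{-1}$, so that $(I-\Phi)A(I-\Phi)=\mu(\Phi-\Phi^2)$. Split $e_j=\Phi e_j+(I-\Phi)e_j$. Use $R\preceq K\mu I$ on the first part and $R\preceq A$ on the second. This gives
$$
R_{jj}\le2K\mu(\Phi^2)_{jj}+2\mu(\Phi-\Phi^2)_{jj}\le2K\mu\ell_j .\qquad∎
$$

### A.2 Some results from random matrix theory

Part (a) below is classical. Parts (b)–(d) are the Hanson–Wright inequality and its small-ball and operator-norm consequences [14]. Part (e) follows from [17, Theorem 4.6.1].

**Lemma A.2.** *Let $\omega$ be a vector, and $S$ an $n\times m$ matrix, of independent random signs or independent standard Gaussians. All other matrices and vectors below are fixed.*

*(a) For symmetric $X$, the form $\omega^\top X\omega$ has mean $\operatorname{tr}X$ and variance at most $2\|X\|_F^2$. For $p\ge2$, we have $\|\langle v,\omega\rangle\|_{L^p}\le\sqrt p\,\|v\|$.*

*(b) For SPSD $X$, we have $|\omega^\top X\omega-\operatorname{tr}X|\le\frac12\operatorname{tr}X+Y\|X\|$, where $Y\ge0$ and $\|Y\|_{L^p}\le Cp$ for all $p\ge1$.*

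*(c) For SPSD $X\ne0$ and any vector $a$,*
$$
\mathbb P\big\{(\omega+a)^\top X(\omega+a)<\tfrac14\operatorname{tr}X\big\}\le2\exp\big(-c\operatorname{tr}X/\|X\|\big).
$$
*(d) For any $F$, we have $\|FS\|\le C(\|F\|_F+\sqrt m\,\|F\|)$ with probability at least $1-2e^{-m}$.*

*(e) If $U$ has at most $cm$ orthonormal columns, then $U^\top SS^\top U\succeq(m/4)I$ with probability at least $1-2e^{-cm}$.*

### A.3 Probabilistic bounds for the residual

The first bound follows the standard range-finder argument of [6].

**Lemma A.3.** *There are absolute constants $c_0,c_1>0$ such that, whenever $|I|\le k/2$,*
$$
\mathbb P\{\|R_{-I}\|>C\tau/k\}\le4e^{-c_1k},\qquad\big\|1+\|R_{-I}\|/\mu_p\big\|_{L^{2p}}\le C\quad\text{for all }p\ge2 .
$$

*Proof.* Let $S=\Omega_{-I}$, which has $m\ge k/2$ columns. Choose $c_2\in(0,1)$ so that Lemma A.2(e) applies to $3c_2k$ orthonormal columns, and suppose $c_0\le c_2$.

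Let $U$ contain the leading $\min\{n,r+\lceil c_2k\rceil\}$ eigenvectors of $A$. Put $B_\perp=B(I-UU^\top)$. Then $\|B_\perp\|_F^2\le\tau$ and $\|B_\perp\|^2\le\tau/(c_2k)$.

Suppose that the events in Lemma A.2(d,e) hold, with $F=B_\perp$. Given a unit vector $v$, take $\gamma=(U^\top S)^\dagger U^\top v$. Then $U^\top(v-S\gamma)=0$ and $\|\gamma\|\le2/\sqrt m$. Hence
$$
\|B(v-S\gamma)\|\le\|B_\perp\|+\frac{2\|B_\perp S\|}{\sqrt m}\le C\sqrt{\tau/k}.
$$
Lemma A.1(a) gives the first claim, with $c_1$ independent of $c_0$.

Now fix $c_0=\min\{c_2,c_1/2\}$. We always have $\|R_{-I}\|\le\operatorname{tr}A\le e^{c_0k/p}\mu_p$. The exceptional event therefore contributes at most $4e^{-c_1k}\,2^{2p}e^{2c_0k}\le4\cdot2^{2p}$ to the moment of order $2p$. ∎

The last proof bounds an inverse Gram matrix from below by omitting blocks of columns. Related devices appear in the study of intermediate singular values of matrices with independent entries [18].

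*Proof of Theorem 3.1.* If $A_{jj}=0$, then $R_{jj}=0$, so assume $A_{jj}>0$. Let $S=\Omega_{-12}$, and let $R^I$ be the residual after the further columns $I$ are omitted from $S$.

Fix an integer $1\le q\le k/8$. Choose $N=\lfloor(k-2)/(2q)\rfloor$ disjoint blocks $I_1,\dots,I_N$ of $2q$ columns of $S$. Then $2qN\ge k/2$. Define the cross-validation estimate
$$
\mathrm{CV}=\frac1{2qN}\sum_{t=1}^N\sum_{i\in I_t}\omega_i^\top R^{I_t}\omega_i .
$$
Steps 1–3 show that
$$
\mathbb P\{R_{jj}>32\,\mathrm{CV}/k\}\le2e^{-cq}. \tag{A.1}
$$

*Step 1: Isolate the $j$th row.* Put $v=Ae_j/A_{jj}$ and $A_0=A-A_{jj}vv^\top$. Then $0\preceq A_0\preceq A$ and $A_0e_j=0$. Hence $W=S^\top A_0S$ does not depend on the $j$th row $s^\top$ of $S$. Since $v_j=1$, we also have $y:=S^\top v=s+a$, where $a$ does not depend on $s$. By Lemma A.1(a),
$$
R_{jj}=\min_\gamma\big[A_{jj}(1-y^\top\gamma)^2+\gamma^\top W\gamma\big].
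$$
For $\eta>0$, let $M=(W+\eta I)^{-1}$. If $y\neq0$, the choice $\gamma=My/(y^\top My)$ gives
$$
R_{jj}\le1/(y^\top My). \tag{A.2}
$$

*Step 2: Bound the trailing spectrum of $M$ from below.* Write $M=M_0+M_1$, where $M_0$ is the part of the spectral decomposition belonging to the $q$ largest eigenvalues.

For a block $I$, let $\Sigma_I=(M_{II})^{-1}$. The matrix $(M_0)_{II}$ has size $2q$ and rank at most $q$. So $(M_1)_{II}$ agrees with $M_{II}$ on a subspace of dimension $q$. Its trace is therefore at least the sum of the $q$ smallest eigenvalues of $M_{II}$. By the Cauchy–Schwarz inequality, this sum is at least $q^2/\operatorname{tr}\Sigma_I$.

Set $\mathrm{CV}_\eta=(2qN)^{-1}\sum_t\operatorname{tr}\Sigma_{I_t}$. Summing over the disjoint blocks gives
$$
\operatorname{tr}M_1\ge\sum_{t}\frac{q^2}{\operatorname{tr}\Sigma_{I_t}}\ge\frac{qN}{2\,\mathrm{CV}_\eta}\ge\frac{k}{8\,\mathrm{CV}_\eta}. \tag{A.3}
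$$
The matrix $\Sigma_I$ is a Schur complement of $W+\eta I$. Hence, as $\eta\downarrow0$,
$$
(\Sigma_I)_{ii}\ \longrightarrow\ \min_\gamma\|A_0^{1/2}(\omega_i-S_{-I}\gamma)\|^2\le\omega_i^\top R^I\omega_i ,
$$
where we used $A_0\preceq A$. Thus $\lim_{\eta\downarrow0}\mathrm{CV}_\eta\le\mathrm{CV}$.

*Step 3: Apply the small-ball bound.* Obtain $M'$ from $M$ by lowering its $q$ largest eigenvalues to the $q$th largest. Then
$$
M'\preceq M,\qquad\operatorname{tr}M'\ge q\|M'\|,\qquad\operatorname{tr}M'\ge\operatorname{tr}M_1 .
$$
Condition on all rows of $S$ except the $j$th, and apply Lemma A.2(c) to $s$. With probability at least $1-2e^{-cq}$, we have $y^\top My\ge\operatorname{tr}(M_1)/4$. On this event, (A.2) and (A.3) give $R_{jj}\le32\,\mathrm{CV}_\eta/k$. Letting $\eta\downarrow0$ and applying Fatou's lemma proves (A.1).

*Step 4: Compare $\mathrm{CV}$ with $\operatorname{tr}R$.* By Lemma A.1(b), $\operatorname{tr}R^I\le\operatorname{tr}R+2q\|R^I\|$ for each block $I$. For $i\in I$, the vector $\omega_i$ is independent of $R^I$. Lemma A.2(b) then gives
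$$
\mathrm{CV}\le2\operatorname{tr}R+(4q+\overline Y)\max_t\|R^{I_t}\| ,
$$
where $\overline Y$ is an average of variables with $L^p$ norms at most $Cp$. The triangle inequality gives the same moment bounds for $\overline Y$. Hence $\mathbb P\{\overline Y>Cq\}\le e^{-q}$.

By Lemma A.3 and a union bound, $\max_t\|R^{I_t}\|\le C\mu$ except with probability $4ke^{-c_1k}\le Ce^{-cq}$. Combining these estimates with (A.1),
$$
\mathbb P\{D_j>Cq\}\le Ce^{-cq}\qquad(1\le q\le k/8).
$$
Since $R_{jj}\le\operatorname{tr}R$, we always have $D_j\le k$. The tail bound therefore holds for all $q\ge1$ after enlarging $C$. Integrating it gives $\|D_j\|_{L^p}\le Cp$. ∎
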